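# Affine λ-transducers walk on trees: a proof by type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn and Vanoni proved that almost purely affine λ-transducers translate to tree-walking transducers, and purely affine ones to reversible tree-walking transducers. We give a short proof. The type-inference equations of a term, oriented by polarity, are the transition table. A logical predicate shows that the value of the term is among the outputs of this table, and affinity makes the table deterministic. The same method proves their characterization of compositions of two MSO transductions with sharing, without using pebble transducers.

## 1. Results and previous work

We give new proofs of the two main theorems of Nguyễn and Vanoni [NV]. Definitions are in §2 and §4.

**Theorem A** ([NV, Theorem 1.4]). *Every almost purely affine λ-transducer is equivalent to a tree-walking transducer. Every purely affine λ-transducer is equivalent to a reversible one.*

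**Theorem B** ([NV, Theorem 1.7]). *A tree function is an MSO relabeling followed by an almost !-depth 1 λ-transducer if and only if it is a composition of two MSO transductions with sharing.*

**Previous proofs.** The proof of Theorem A in [NV] evaluates terms with the Interaction Abstract Machine. It needs:

- a bisimulation-like relation between runs on a term and runs on its reducts;
- invariants that bound the tape and exclude blocked configurations;
- a step-by-step simulation by a tree-walking transducer.

For Theorem B, [NV] introduces a two-stack machine, merges its stacks, compiles it to an invisible pebble transducer, and applies [EHS, Theorem 53]. The converse inclusion is derived from a theorem of Gallot, Lemay and Salvati [GLS].

I know of no other proof of either theorem in full. Related translations use the Int construction [Kat], order reduction with look-ahead [GLS], or game semantics with a stronger target machine [CM, DNP]. For purely affine planar terms on strings, Pradic and Price [PP] use a monoidal closed category of diagrams. They equip it with an order, because erasure breaks β-invariance.

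**What is new.** We never relate the machine to β-reduction, and we never follow its runs. We show by one structural induction that the value of the term *belongs to* the set of outputs of the machine. That set has at most one element, so correctness and termination follow together. Determinism and reversibility follow by counting occurrences in a six-row table.

The proof of Theorem A is §3. It uses only a standard lemma on normal forms, which is proved in the appendix. Theorem B (§§4–5) also uses two classical facts about automata, neither of which mentions λ-terms. No result of [NV], [GLS] or [EHS] is assumed.

**Borrowed ideas.** The equations are the usual constraints of type inference. Once oriented, they give essentially the wiring of Girard's geometry of interaction. Kanazawa [Kan] used typings to analyse almost linear terms, and Van Horn and Mairson [VM] showed that flow analysis is exact on linear terms. Logical predicates go back to Tait. Section 4 combines Milner's let-polymorphism with the substitution symbols used to decompose macro transducers [EV, KV]. Section 5 uses visit orders from attribute grammars [EF]; bounded visits are also encoded by λ-terms in [GLS, CM, DNP].

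## 2. Definitions

Alphabets are finite, ranked, and contain a letter of rank 0. We write Tree(Σ, Z) for the trees over Σ with additional leaves from Z.

### Terms

Types and terms are

$$A,B ::= o \mid A\multimap B \mid\ !A, \qquad t,t' ::= x \mid c \mid \lambda x.t \mid t\,t' \mid\ !t \mid \mathsf{let}\ !x=t'\ \mathsf{in}\ t .$$

Terms come with a simple typing. A letter $c\in\Sigma$ of rank $k$ has type $o^k\multimap o$, with curried arguments. The *box* $!t$ has type $!A$ when $t:A$. In a let, $x:A$ when $t':{!A}$.

Variables are either *affine*, bound by λ, or *unrestricted*, bound by let. An affine variable occurs at most once and is never free in a box. We allow unused variables everywhere. (To fit the literal box rule of [NV], replace each box $b$ by $(\lambda x.x)\,b$.)

With $K$ a possibly empty sequence of let-binders, the reduction rules are

$$K\langle\lambda x.t\rangle\,t'\to K\langle t[x:=t']\rangle,\qquad \mathsf{let}\ !x=K\langle !t'\rangle\ \mathsf{in}\ t\to K\langle t[x:=t']\rangle .$$

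A type is:

- *purely affine* if it contains no !;
- *almost purely affine* if ! is applied only to $o$;
- *almost !-depth 1* if ! is applied only to almost purely affine types.

**Lemma 1** (standard; see the appendix).

(a) *Every term reduces to a normal term of the same type.*

(b) *If the types of a normal term and of its free variables lie in one of these three classes, so do the types of all its subterms and bound variables.*

In particular, a closed normal term of type $o$ contains no box or let, so it is a tree over Σ.

We use the ordinary set-theoretic semantics: $⟦o⟧=\mathrm{Tree}(\Sigma)$, $⟦!A⟧=⟦A⟧$, and $⟦A\multimap B⟧$ is the set of all functions $⟦A⟧\to⟦B⟧$. Constants denote tree constructors, $!t$ denotes the same value as $t$, and let is substitution. Reduction preserves values, and a tree denotes itself.

### λ-transducers

A λ-transducer from Γ to Σ consists of a *memory type* $A$, closed terms $t_a:A^k\multimap A$ for each $a\in\Gamma$ of rank $k$, and a closed term $u:A\multimap o$. It is called purely affine, and so on, when $A$ is.

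For an input tree τ, let $\hat\tau$ be τ with each letter $a$ replaced by $t_a$. The output is the normal form of $u\,\hat\tau$. By the remarks above, it equals $⟦u\,\hat\tau⟧$.

### Tree-walking transducers

The *directions* at a node of rank $k$ are ↺ (the node itself), $1,\dots,k$ (its children) and, except at the root, ↑ (its parent).

A tree-walking transducer (TWT) has a finite state set $Q$ and an initial state $q_0$. For each input letter it has two partial maps, one for the root and one for other nodes, of the form

$$\delta:Q\times D\rightharpoonup \mathrm{Tree}(\Sigma,Q\times D),$$

where $D$ is the set of directions. It is *reversible* if, for each of these maps, every element of $Q\times D$ occurs at most once in total among the leaves of its values.

A *configuration* $\kappa=(q,d,v)$ means that the machine is in state $q$ at node $v$ and came from direction $d$. The tree $\mathrm{step}(\kappa)$ is obtained from $\delta(q,d)$ by replacing each leaf $(q',d')$ by the configuration reached on moving from $v$ in direction $d'$ with state $q'$. A computation repeatedly replaces configurations by their steps.

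Let $\mathrm{Out}(\kappa)$ be the set of trees over Σ obtainable from κ. It has at most one element, since step is a partial function. Extending Out to trees by applying constructors elementwise, we have

$$\mathrm{Out}(\kappa)=\mathrm{Out}(\mathrm{step}(\kappa))\quad\text{whenever the step is defined.}\tag{1}$$

The output of the TWT is the element of $\mathrm{Out}(\iota)$, if there is one, where $\iota=(q_0,↺,\text{root})$.

## 3. Proof of Theorem A

### The equations of a term

A *position* of a type is an occurrence of $o$. It is *positive* if it lies in the domain of an even number of arrows, and *negative* otherwise. A *labelled type* has a label in place of each position.

Fix a term $s_0$ whose free variables are affine. Give each subterm occurrence $s$ a copy $T_s$ of its type, and each variable $x$ a copy $X_x$ of its type. Label all positions of these copies by distinct *unknowns*.

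For two labellings $S,T$ of the same type, $S\Leftarrow T$ denotes one equation per position. If the position carries α in $S$ and β in $T$, the equation is $\alpha=\beta$ when the position is positive and $\beta=\alpha$ when it is negative. An equation *defines* its left side and *uses* the unknowns on its right side.

Each subterm occurrence contributes the following equations.

| $s$ | equations |
|---|---|
| $x$ | $T_s\Leftarrow X_x$ |
| $\lambda x.t$ | $T_s\Leftarrow (X_x\multimap T_t)$ |
| $t\,t'$ | $(T_{t'}\multimap T_s)\Leftarrow T_t$ |
| $!t$ | $T_s\Leftarrow\ !T_t$ |
| $\mathsf{let}\ !x=t'\ \mathsf{in}\ t$ | $T_s\Leftarrow T_t$ and $!X_x\Leftarrow T_{t'}$ |
| $c$ | $\alpha=c(\alpha_1,\dots,\alpha_k)$, where $T_s=\alpha_1\multimap\cdots\multimap\alpha_k\multimap\alpha$ |

Every appearance of a copy in the table is of one of two kinds. At a *sink*, its positive unknowns are defined and its negative unknowns are used, once each. At a *source*, the roles are exchanged.

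**Lemma 2.** *The copy $T_{s_0}$ appears only as a sink, and the copy of a free variable only as a source. If all types in $s_0$ are almost purely affine, each unknown is defined at most once. If they are purely affine, each unknown is also used at most once.*

*Proof.* The copy $T_s$ is a sink in the row of $s$ and a source in the row of the parent of $s$. The copy $X_x$ is a sink at the binder of $x$ and a source at each occurrence of $x$.

So each copy appears at most once in each role, except that $X_x$ may be a source several times when $x$ is let-bound. In the almost purely affine case such an $x$ has type $o$. Then $X_x$ is a single positive unknown, which a source does not define. In the purely affine case there is no let. ∎

An assignment $L$ of sets of trees to labels turns each labelled type into a subset of the interpretation of its underlying type:

$$|\alpha|=L(\alpha),\qquad |S\multimap T|=\{f : f(|S|)\subseteq|T|\},\qquad |!S|=|S| .$$

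**Lemma 3.** *Suppose $L$ solves the equations of $s_0$, with constructors applied elementwise. Let $s$ be a subterm, and let η be an environment with $\eta(x)\in|X_x|$ for every free variable $x$ of $s$. Then $⟦s⟧\eta\in|T_s|$.*

*Proof.* The equations $S\Leftarrow T$ force $|S|=|T|$. We argue by induction on $s$.

- *Variable.* We have $\eta(x)\in|X_x|=|T_s|$.
- *Abstraction.* By induction, $⟦s⟧\eta$ maps $|X_x|$ into $|T_t|$.
- *Application.* We have $⟦t⟧\eta\in|T_t|=|T_{t'}\multimap T_s|$ and $⟦t'⟧\eta\in|T_{t'}|$.
- *Box.* We have $⟦s⟧\eta=⟦t⟧\eta\in|T_t|=|T_s|$.
- *Let.* The value bound to $x$ lies in $|T_{t'}|=|X_x|$. So the value of $t$ lies in $|T_t|=|T_s|$.
- *Constant.* By its equation, $c$ maps $L(\alpha_1)\times\dots\times L(\alpha_k)$ into $L(\alpha)$. ∎

### The equations are the transducer

Let $(A,(t_a),u)$ be an almost purely affine λ-transducer. A letter $a$ of rank $k$ has two *local terms*, with free affine variables $x_1,\dots,x_k:A$:

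- for non-root nodes, a normal form of $t_a\,x_1\cdots x_k$;
- for the root, a normal form of $u\,(t_a\,x_1\cdots x_k)$.

By Lemma 1, all types in these terms are almost purely affine. They are purely affine if $A$ is.

Name the unknowns of each local term $s_0$ by distinct pairs (state, direction):

- position π of $X_{x_i}$ is named $(\pi,i)$;
- position π of $T_{s_0}$ is named $(\pi,↑)$ in the non-root case;
- the single unknown of $T_{s_0}$ is named $(q_0,↺)$ in the root case;
- every other unknown α is named $(\alpha,↺)$.

**Read each equation $\alpha=r$ as the transition $\delta(\alpha)=r$.** There are finitely many states. By Lemma 2 this defines a TWT, which is reversible if $A$ is purely affine.

### Correctness

Fix an input τ. If $v$ is the $i$-th child of $v'$, let $A_v$ be $A$ labelled by configurations: a positive position π carries $(\pi,↑,v)$, and a negative position π carries $(\pi,i,v')$.

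At a node $v$ with children $v_1,\dots,v_k$ and local term $s_0$, replace the unknowns by configurations as follows. The copy $X_{x_i}$ becomes $A_{v_i}$. The copy $T_{s_0}$ becomes $A_v$, or ι at the root. Every other unknown α becomes $(\alpha,↺,v)$.

Since $T_{s_0}$ is only a sink and $X_{x_i}$ only a source, a defined unknown named $(q,d)$ becomes $(q,d,v)$. A used unknown named $(q,d)$ becomes the configuration reached by that move from $v$. Hence every equation takes the form $\kappa=\mathrm{step}(\kappa)$, and by (1) the assignment $L=\mathrm{Out}$ solves it.

Let $\tau_v$ be the subtree at $v$. Applying Lemma 3 from the leaves upwards gives $⟦\hat\tau_v⟧\in|A_v|$ at every non-root node. At the root it gives

$$⟦u\,\hat\tau⟧\in\mathrm{Out}(\iota).$$

So the TWT halts with the required output. This proves Theorem A. ∎

*Example.* Take $A=o\multimap o$, with positions − and +, and $t_b=\lambda f.\lambda x.\,S\,(f\,x)$. The non-root local term is $\lambda x.\,S\,(x_1\,x)$. After contracting the ↺-moves, its equations are $\delta(+,↑)=S((+,1))$ and $\delta(-,1)=(-,↑)$.

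## 4. Theorem B: the upper bound

An *MSO relabeling* keeps the shape of a tree and chooses the new label of each node by MSO formulas. An *MSO transduction with sharing* is an MSO transduction from trees to rooted acyclic term graphs, followed by unfolding. Write REL and MSOT-S for these classes of total functions. Write APA and D1 for the functions computed by almost purely affine and almost !-depth 1 λ-transducers.

Theorem B says that D1 ∘ REL = MSOT-S ∘ MSOT-S. We use two known facts; see [N, §§3.2–3.3] for these formulations.

- **(F1)** MSOT-S is the class of total functions in TWT ∘ REL [BE, Theorem 17].
- **(F2)** REL ∘ REL = REL [BE, §3], and REL ∘ MSOT-S = MSOT-S (a case of [EIM, Theorem 18]).

By these facts and Theorem A, the inclusion from left to right follows from the next proposition.

**Proposition 4.** D1 ⊆ APA ∘ MSOT-S.

The idea is to treat the inputs of a duplicable function as formal parameters. A first stage outputs a tree with explicit substitutions, and a second stage performs them.

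### The modified equations

Form the local terms as in §3. Call a type $!B$, or a box of that type, *large* if $B\ne o$. Call a let-bound variable *outer* if its binder lies in no box.

By Lemma 1(b), all let-bound variables and all box contents have almost purely affine types. Applying Lemma 1(b) again to the content of a box shows that all types inside a box are almost purely affine. Therefore:

- a large box lies in no other box, so its free variables are all outer;
- a let-bound variable that is not outer has type $o$.

Let $m\geq1$ bound the number of negative positions of $B$, over all $!B$ occurring in the types of the local terms. Fix $e\in\Sigma$ of rank 0. Extend Σ to Σ′ by leaves $y_1,\dots,y_m$ and a letter sub of rank $m+1$. Make two changes to §3.

1. In every large $!B$, the $j$-th negative position of $B$ carries $y_j$ instead of an unknown. Here polarity is computed within $B$. For a let-bound $x$, this convention applies to $!X_x$. Equations $y_j=y_j$ are dropped.

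2. Let $s$ be an occurrence of an outer variable $x$, and let $\nu_1,\dots,\nu_l$ be the negative unknowns of $T_s$, in order. Replace $T_s\Leftarrow X_x$ by the equations
$$\alpha=\mathrm{sub}(\beta,\nu_1,\dots,\nu_l,e,\dots,e),\tag{2}$$
one for each positive position, where α and β are its labels in $T_s$ and $X_x$.

In the rows written with ⇐, a parameter faces an unknown only at a large box $!t$. There the equation defines the $j$-th negative unknown of $T_t$ to be $y_j$. The equations (2) define the positive unknowns of $T_s$ and nothing in $X_x$.

So the count in Lemma 2 still shows that each unknown is defined at most once. The construction of §3 therefore gives a TWT $M$ with output alphabet Σ′. We do not claim that $M$ halts.

### Solving the equations

Let $\mathcal P=\mathrm{Tree}(\Sigma,\{y_1,\dots,y_m\})\cup\{\bot\}$, ordered only by putting ⊥ below everything. Interpret the letters of Σ as constructors and each $y_j$ as itself. Interpret $\mathrm{sub}(p,p_1,\dots,p_m)$ as $p[p_1,\dots,p_m]$, the simultaneous substitution of $p_j$ for $y_j$. Any result containing ⊥ is replaced by ⊥.

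These operations are monotone, and

$$p[p_1,\dots,p_m][\mathbf b]=p\big[p_1[\mathbf b],\dots,p_m[\mathbf b]\big].\tag{3}$$

Fix an input τ. On its finitely many configurations define $h_0=\bot$ and $h_{n+1}(\kappa)=h_n(\mathrm{step}(\kappa))$, with value ⊥ when there is no step. This sequence increases to the least fixed point $h$.

**Lemma 5.** $⟦u\,\hat\tau⟧=h(\iota)[\mathbf e]$, *where* $\mathbf e=(e,\dots,e)$.

*Proof.* At each node, identify unknowns with configurations as in §3, and put $h(y_j)=y_j$. For $\mathbf b\in(\mathrm{Tree}(\Sigma)\cup\{\bot\})^m$, give a label α the set $\{h(\alpha)[\mathbf b]\}\setminus\{\bot\}$. Define $|S|_{\mathbf b}$ as before, except that for large types

$$|!S|_{\mathbf b}=\bigcap_{\mathbf b'}|S|_{\mathbf b'} .$$

The equations $S\Leftarrow T$ force $|S|_{\mathbf b}=|T|_{\mathbf b}$ for every $\mathbf b$.

Let $s$ be a subterm of the local term. Let $\mathbf b$ be arbitrary if $s$ lies inside a box, and $\mathbf b=\mathbf e$ otherwise. We show by induction on $s$ that $⟦s⟧\eta\in|T_s|_{\mathbf b}$, provided that

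- $\eta(x)\in|!X_x|_{\mathbf e}$ for the outer variables free in $s$, and
- $\eta(x)\in|X_x|_{\mathbf b}$ for its other free variables.

Only three cases differ from Lemma 3.

*Let binding an outer variable.* Here $\mathbf b=\mathbf e$, so the bound value lies in $|T_{t'}|_{\mathbf e}=|!X_x|_{\mathbf e}$, as required.

*Large box $!t$.* Its free variables are outer, so the condition on η does not depend on $\mathbf b$. By induction, $⟦t⟧\eta\in|T_t|_{\mathbf b'}$ for every $\mathbf b'$. Thus it lies in $|!T_t|_{\mathbf e}=|T_s|_{\mathbf e}$.

*Occurrence of an outer variable $x$.* Put $\mathbf b'=(h(\nu_1)[\mathbf b],\dots,h(\nu_l)[\mathbf b],e,\dots,e)$. At positive positions, (2) and (3) give $h(\alpha)[\mathbf b]=h(\beta)[\mathbf b']$. At negative positions, $h(\nu_j)[\mathbf b]=y_j[\mathbf b']$. Hence $|T_s|_{\mathbf b}=|X_x|_{\mathbf b'}$. If $!X_x$ is large, this set contains $\eta(x)$ by the definition of the intersection. Otherwise $x:o$, so $\mathbf b'=\mathbf e$ and it contains $\eta(x)$ by hypothesis.

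Now apply this with $\mathbf b=\mathbf e$ to the local terms, from the leaves of τ upwards, as in §3. ∎

### First stage: discard unused arguments

Let $\mathrm{var}(p)$ be the set of parameters occurring in $p$, with $\mathrm{var}(\bot)=\bot$. This map is a homomorphism into a finite algebra, again ordered only by putting ⊥ below everything. In that algebra, constructors take unions, and sub sends $(V,V_1,\dots,V_m)$ to $\bigcup_{y_j\in V}V_j$. The result is ⊥ if $V$ or a member of the union is ⊥.

Consequently $\mathrm{var}\circ h$ is the least fixed point of the same iteration in the finite algebra. It is MSO-definable: a map from configurations to a finite set is a tuple of node sets, being a fixed point is a local condition, and leastness is expressed by quantifying over such maps. So an MSO relabeling can record its values at each node.

Let $M'$ read these labels and behave like $M$, except that in (2) it replaces $\nu_j$ by $e$ whenever $y_j$ does not occur in $h(\beta)$. This does not change the value of any step under $h$.

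If $h_{n+1}(\kappa)\neq\bot$, then every configuration $\kappa'$ remaining in the step of κ has $h_n(\kappa')\ne\bot$. For (2), this is because $h_n(\beta)\ne\bot$, and hence $h_n(\beta)=h(\beta)$. By induction on $n$, from any κ with $h_n(\kappa)\ne\bot$ the machine $M'$ outputs a Σ′-tree of value $h(\kappa)$.

By Lemma 5 this applies to ι. So the relabeling followed by $M'$ is total, and it belongs to MSOT-S by (F1).

### Second stage: substitute

It remains to map a Σ′-tree of value $p$ to $p[\mathbf e]$. Write $\lambda!z.t$ for $\lambda x.\,\mathsf{let}\ !z=x\ \mathsf{in}\ t$, and $!\vec z$ for the sequence $!z_1\cdots!z_m$. Take the memory type $(!o)^m\multimap\ !o$ and the terms

$$\begin{aligned}
t_{y_j}&=\lambda!\vec z.\ !z_j,\\
t_{\mathrm{sub}}&=\lambda f_0\dots f_m.\,\lambda!\vec z.\ f_0\,(f_1\,!\vec z)\cdots(f_m\,!\vec z),\\
t_c&=\lambda f_1\dots f_k.\,\lambda!\vec z.\ \mathsf{let}\ !w_1=f_1\,!\vec z\ \mathsf{in}\cdots\mathsf{let}\ !w_k=f_k\,!\vec z\ \mathsf{in}\ !(c\,w_1\cdots w_k),\\
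u&=\lambda f.\ \mathsf{let}\ !w=f\,!e\cdots!e\ \mathsf{in}\ w .
\end{aligned}$$

By induction, a tree of value $p$ is interpreted as the function $\mathbf b\mapsto p[\mathbf b]$. So this almost purely affine transducer outputs $p[\mathbf e]$. Together with Lemma 5, this proves Proposition 4. ∎

## 5. Theorem B: the lower bound

**Proposition 6.** *For every TWT $M$, some function in APA ∘ REL agrees with $M$ wherever $M$ is defined.*

*Proof.* Say that a configuration $(q,d,v)$ is *computed at* $v$. If $d\ne ↺$, call it a *message* from $v$ to its neighbour in direction $d$. That neighbour is the only node whose steps can mention it. Each edge carries at most $n=2|Q|$ messages. Add $n$ new states that immediately output $e$. They provide $n$ dummy messages in each direction on each edge.

**Schedules.** A *schedule* gives each node $v$ a repetition-free list of configurations, each computed at $v$ or sent to $v$, such that:

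1. Every listed configuration computed at $v$ has a step, and all configurations in that step occur earlier in the list.
2. The two ends of an edge list the same messages across it, in the same order, with directions $(\text{down},\text{up})^n$.
3. The root lists ι.

If $M(\tau)$ is defined, a schedule exists. Indeed, the configurations reachable from ι all have steps, and their dependencies are acyclic. Order them linearly, with dependencies first. On each edge the directions form a word of length at most $n$, which is a subsequence of $(\text{down},\text{up})^n$. Insert dummy messages to complete these words, and restrict the resulting order to each node.

Named relative to their node, the lists range over a finite set, and conditions 1–3 are local. So an MSO relabeling can mark the root and add to each node its list in the lexicographically least schedule, with nodes taken in preorder. If there is no schedule, it writes default labels.

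**Types.** For a word of messages across one edge, define a labelled type by

$$S(\varepsilon)=\iota\multimap\iota,\qquad S(\kappa w)=\begin{cases}!\kappa\multimap S(w)&\text{if }\kappa\text{ goes down},\\ (!\kappa\multimap S(w)\multimap\iota)\multimap\iota&\text{if }\kappa\text{ goes up}.\end{cases}$$

Each $S(w)$ has final result ι. By condition 2, the complete words on all edges give the same underlying type $A$. It is almost purely affine, and we take it as the memory type. Interpret labels by $L=\mathrm{Out}$.

**Terms.** Fix a node $v$. Give each message κ received by $v$ an unrestricted variable $z_\kappa:o$, and put $[\kappa]=z_\kappa$. For a listed κ computed at $v$, let $[\kappa]$ be $\mathrm{step}(\kappa)$ with each $\kappa'$ replaced by $[\kappa']$.

By condition 1 this is well defined and mentions only messages received earlier. By (1), its value lies in $\mathrm{Out}(\kappa)$ whenever each of its variables $z_{\kappa'}$ lies in $\mathrm{Out}(\kappa')$.

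For each suffix $w$ of the list of messages at $v$, define a term $R_w$. Put $R_\varepsilon=\lambda r.r$, or $R_\varepsilon=[\iota]$ at the root, and continue as follows.

| κ is | $R_{\kappa w}$ |
|---|---|
| received from the parent | $\lambda!z_\kappa.\,R_w$ |
| sent to the parent | $\lambda g.\ g\ ![\kappa]\ R_w$ |
| sent to child $i$ | $(\lambda x_i.\,R_w)\,(x_i\ ![\kappa])$ |
| received from child $i$ | $\lambda\vec r.\ x_i\,(\lambda!z_\kappa.\,\lambda x_i.\ R_w\,\vec r)$ |

Here $\vec r$ consists of as many fresh variables as are needed to give $R_w\,\vec r$ type $o$. The last two rows rebind $x_i$. So each affine variable occurs at most once, and none occurs in a box.

Let $w_0,w_1,\dots,w_k$ be the subwords of $w$ on the edges to the parent and to the children. We have the following invariant.

> If $x_i\in|S(w_i)|$ for $1\le i\le k$, and $z_\kappa\in\mathrm{Out}(\kappa)$ for each message received before $w$, then the value of $R_w$ lies in $|S(w_0)|$. At the root it lies in $\mathrm{Out}(\iota)$.

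The invariant and the corresponding typing of $R_w$ follow by induction on $w$. The first two rows introduce the two forms of $S(\kappa w_0)$. The last two eliminate the two forms of $S(\kappa w_i)$. The last row uses that the type of $R_w$ has final result ι.

Now take $w$ to be the whole list of messages at $v$. The transition term at a non-root node is $\lambda x_1\dots x_k.\,R_w$. The memory type has the form $A={!o}\multimap(!o\multimap A'\multimap o)\multimap o$. So at the root we use $\lambda x_1\dots x_k.\,\lambda p.\lambda g.\,R_w$, and we take the output term

$$u=\lambda f.\ f\ !e\ (\lambda p.\lambda p'.\,e).$$

Each transition term depends only on the new label of its node. Labels that occur in no schedule receive $\lambda x_1\dots x_k.\,\lambda p.\lambda g.\,e$.

Applying the invariant from the leaves upwards shows that the output lies in $\mathrm{Out}(\iota)=\{M(\tau)\}$. ∎

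By (F1) and (F2), Proposition 6 gives MSOT-S ⊆ APA ∘ REL. We finish with the composition argument of [NV]. First,

$$\text{MSOT-S}\circ\text{MSOT-S}\subseteq \mathrm{APA}\circ\mathrm{REL}\circ\text{MSOT-S}=\mathrm{APA}\circ\text{MSOT-S}\subseteq\mathrm{APA}\circ\mathrm{APA}\circ\mathrm{REL}.$$

It remains to see that APA ∘ APA ⊆ D1. Let $(A,(t_a),u)$ be followed by $(B,(t'_c),u')$. Write $t^*$ for the term $t$ with the type $o$ replaced by $B$ and each constant $c$ replaced by $t'_c$.

This replacement preserves reduction steps. So if $u\,\hat\tau$ reduces to the tree σ, then $(u\,\hat\tau)^*$ reduces to $\hat\sigma$, built from the terms $t'_c$. Hence the transition terms $t_a^*$ and the output term $\lambda x.\,u'(u^*x)$ compute the composite. Their memory type is $A[o:=B]$, in which every ! is applied to $o$ or to $B$. This type is almost !-depth 1, which proves Theorem B. ∎

## Appendix: proof of Lemma 1

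Reduction preserves typing. A term substituted for an affine variable goes to at most one place and enters no new box. A term substituted for an unrestricted variable has no free affine variables.

Call $K\langle\lambda x.t\rangle$ and $K\langle!t\rangle$ *introductions*. Call $t$ the *principal subterm* of $t\,t'$ and of $\mathsf{let}\ !x=t\ \mathsf{in}\ t'$. A redex is exactly a term whose principal subterm is an introduction. Its *degree* is the size of the type of that subterm.

**(a)** We use Turing's argument. Contract a redex $R$ of maximal degree $n$ that contains no other redex of degree $n$. Let $x$ be the substituted variable. Any redex that is copied has degree less than $n$.

A new redex arises only when a principal subterm becomes an introduction. That subterm must have one of three forms:

- $K\langle x\rangle$;
- $K\langle R\rangle$, where $R$ is a let with body $K'\langle x\rangle$;
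- $K\langle R\rangle$, where $R$ is an application.

In the first two cases its type is that of $x$. In the third, it is the codomain of the function being applied. So every new redex has degree less than $n$. The pair (maximal degree, number of redexes of that degree) therefore decreases lexicographically.

**(b)** The class $\mathcal C$ in question is closed under subformulas and contains the types of the constants. Consider normal terms whose free variables have types in $\mathcal C$.

We first show by induction that such a term, if it is not an introduction, has its type in $\mathcal C$. This is clear for variables and constants. Otherwise the term has a principal subterm. By normality that subterm is not an introduction, so its type is in $\mathcal C$. This settles applications. For a let, it shows that the bound variable has its type in $\mathcal C$. The body is not an introduction, so the induction hypothesis applies to it.

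Now (b) follows by a second induction. The types of the immediate subterms and of the bound variable of a term are subformulas of its own type or of the type of its principal subterm. ∎
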